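# Two-Query Complex-Valued State Preparation on Bucket Brigade QRAM with Optimal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many quantum algorithms begin by loading classical data into the amplitudes of a state. On a Bucket Brigade QRAM (BBQRAM), the latency of this step is set by the number of memory queries. Berti and Ghisoni prepare a complex matrix with $K$ entries using $2\log_2K+2$ queries. Oracle-based methods need only a constant number. However, the one with optimal memory uses more than two queries, and the recent two-query method needs $\Omega(K/\eta^2)$ cells at error $\eta$ when its oracle is stored as a table. We show that the two optima can be attained together. For inverse-polynomial or larger error, we prepare any $A\in\mathbb C^{M\times N}$, $K=MN$, with exactly two queries, $\mathcal O(K\log(1/\eta))$ bits of memory, and $\mathcal O(\log K)$ qubits and circuit depth. All work qubits are reset, and the circuit depends on $A$ only through a seed of fewer than $2\log_2K$ bits. We also prove that one query cannot suffice and that the memory size is optimal up to a constant factor. The main tool is a fixed partition of an integer interval into few tiles, which can be dealt out so as to realize finely specified probabilities exactly.

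**Index Terms.** Quantum State Preparation, Amplitude Encoding, Bucket Brigade QRAM, Query Complexity, Complex Amplitudes

## I. Introduction

A quantum algorithm that works on a large classical input keeps its speedup only if the input can be loaded quickly. For a nonzero matrix $A\in\mathbb C^{M\times N}$, the standard form of this task is *amplitude encoding*, the preparation of

$$
|A\rangle=\frac1{\|A\|_F}\sum_{i=0}^{M-1}\sum_{j=0}^{N-1}a_{i,j}\,|i\rangle|j\rangle .
\tag{1}
$$

We write $K=MN=2^k$ and denote the allowed error by $\eta$.

In [1], building on [2], the authors store a tree of precomputed angles and a layer of phases in a Bucket Brigade QRAM (BBQRAM) [3]. Their procedure prepares (1) with $2k+2$ queries, hence in query time $\mathcal O(k^2)$, from $\mathcal O(K\log(k/\eta))$ bits of memory. We address two limitations, one in that procedure and one in its known alternatives.

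The first limitation is the traversal of the tree. Each level must be loaded and unloaded before the address of the next one is available, so the number of queries grows with $k$.

The second limitation is that the constant-query alternatives give up either queries or memory. The construction of Gosset, Kothari and Wu [4] fits in $\mathcal O(K\log(1/\eta))$ bits, but it repeats its queries inside amplitude amplification. The construction of Berry, Rawat, Simon and Low [5] makes two queries, but its first table has $\Omega(K/\eta^2)$ rows. At 32 bits of accuracy, this is a factor of order $2^{64}$ per matrix entry.

Our contributions are:

1. **Two queries with optimal memory.** We keep the two-query pattern of [5] and shrink its memory to $\mathcal O(K\log(1/\eta))$ bits whenever $\eta\ge K^{-\mathcal O(1)}$. For smaller errors, the memory grows by the further factor $\log(1/\eta)/\log K$, which a third query removes. A variant without a seed uses two queries and $\mathcal O(K\log^2(1/\eta))$ bits.
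2. **Matching lower bounds.** One query cannot reach error $1/2$, whatever the memory size. No number of queries can work with fewer than about $2K\log_2(1/\eta)$ bits.

As in [1], we account separately for the query time, the resources of the quantum processing unit (QPU), and the one-time classical preprocessing. The main result reads as follows; Theorem 13 and Section VI make it precise.

**Theorem 1 (Informal).** *Let $K^{-c}\le\eta\le1/2$ for a constant $c$. The state $|A\rangle$ can be prepared to error $\eta$, with all work qubits reset, using exactly two BBQRAM queries, $\mathcal O(K\log(1/\eta))$ bits of memory, $\mathcal O(\log K)$ QPU qubits, and total time $\mathcal O(\log K)$. The circuit depends on $A$ only through $2k-3$ seed bits. Neither the number of queries nor the order of the memory size can be reduced.*

Section II reviews related work, and Section III fixes the model and two subroutines. Section IV reduces two-query preparation to an allocation problem, which Section V solves. Section VI proves the lower bounds. Section VII concludes, and Section VIII works through an example.

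## II. Related Work

We group earlier methods by the QRAM model they assume. Table I compares those that reset their work qubits.

**Table I.** Preparation of $K=2^k$ complex amplitudes to error $\eta$, with $t=\Theta(\log(1/\eta))$. The entries for [4] and [5] are the costs of storing their oracles in a BBQRAM.

| Method | Queries | Query time | Memory (bits) | Seed |
|---|---|---|---|---|
| [1] | $2k+2$ | $\mathcal O(k^2)$ | $\mathcal O(K(t+\log k))$ | no |
| [4] | constant, $>2$ | $\mathcal O(k)$ | $\mathcal O(Kt)$ | no |
| [5] | $2$ | $\mathcal O(k+t)$ | $\Omega(K/\eta^2)$ | no |
| **Theorem 13** | $2$ | $\mathcal O(k)$ | $\mathcal O(Kt(1+t/k))$ | yes |
| **Corollary 14** | $3$ | $\mathcal O(k)$ | $\mathcal O(Kt)$ | yes |
| **Theorem 15** | $2$ | $\mathcal O(k)$ | $\mathcal O(Kt^2)$ | no |
| **Lower bounds** | $\ge2$ | – | $\Omega(Kt)$ | allowed |

In the oracle model, the tree methods of [6], [7] make $\Theta(k)$ queries. Irani et al. [8] need only two, but their circuits have no subexponential size bound. Rosenthal [9] gives polynomial-size circuits with one query if garbage may remain, and with four otherwise. A single query there may combine lookups at several addresses. In [4], the state is a linear combination of $\mathcal O(t)$ terms, each specified by two tables of signs. Each pass queries two tables, and amplitude amplification repeats the pass. A query time of $\mathcal O(\log K)$ with optimal memory therefore already follows from [4], and we do not claim that bound alone as new.

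The closest work is [5, Sec. 5.2]. It assigns to each index an interval of $[0,Q)$ whose length is proportional to its probability. One lookup identifies the interval, the uniform offset inside it is unprepared, and a second lookup erases the data. That work evaluates its oracle by a circuit. Stored as a table, the first lookup has $Q$ rows, and $Q=\Omega(K/\eta^2)$ is needed in the worst case, because each of $K-1$ entries of probability $1/(2Q)$ incurs an amplitude error $\Omega(Q^{-1/2})$.

At the circuit level, logarithmic depth is possible with $\mathcal O(K)$ ancillas [10]. Coherent alias sampling [11], [12] uses a table of $K$ rows but leaves entangled garbage. For amplitudes given by a polynomial, Liu et al. [13] remove this garbage by ranking the preimages of each output and unpreparing a uniform state, a step that goes back to [14]. The hardware model, in which the BBQRAM is a separate device, is that of [1], [2] and of this paper.

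We take the two-query pattern from [5], the ranking step from [13], and flattening by random signs and Hadamard gates from [4], [8]. Theorem 15 adapts the dyadic decomposition of Knuth and Yao [15]. The digit selection in Lemma 12 was suggested by Hall's theorem that a zero-sum sequence of length $n$ in an abelian group of order $n$ is a difference of two permutations [16], although we do not use that theorem. The new ingredient is the pre-cut ruler of Section V-B and its exact allocation.

## III. Preliminaries

### A. Amplitude Encoding and Clean Preparation

With row-major indexing, $|A\rangle=\sum_{z<K}\psi_z|z\rangle$ for a unit vector $\psi\in\mathbb C^K$. We take $0<\eta\le1/2$ and set

$$t=\lceil\log_2(1/\eta)\rceil+4 .$$

We assume throughout that $k\ge4$ and $t\le K$.

**Definition 2 (Clean preparation).** A unitary circuit *cleanly prepares* $\psi$ to error $\eta$ if it maps the all-zero state to a state within Euclidean distance $\eta$ of $|\psi\rangle|0\cdots0\rangle$.

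The procedure of [1] is clean in this sense after one $X$ gate on its marker qubit. We count arbitrary one- and two-qubit gates, and, as in [1], we do not include rotation synthesis. Addition, subtraction and comparison of $q$-bit integers take $\mathcal O(q)$ gates [17].

### B. Cascades of Controlled Rotations

A *$\tau$-bit angle* is a multiple of $2\pi/2^\tau$. A cascade of $\tau$ controlled rotations, one per bit, applies $R_y$ or a phase by an angle held in a register [1]. Rounding to $\tau$ bits changes an angle by at most $\pi2^{-\tau}$. The resulting operator-norm error is at most $\frac\pi2 2^{-\tau}$ for $R_y$ and $\pi2^{-\tau}$ for a phase.

We need two known subroutines. The first is the angle tree of [1], [6], with more precision near the root, as also noted in [5].

**Lemma 3 (Small states).** *Let $b$ be a power of two. Every unit vector $v\in\mathbb C^b$ has a description of $\mathcal O(bt)$ bits from which a fixed circuit of $\mathcal O(bt)$ gates prepares $|v\rangle$. The circuit is within $\frac{3\pi}2 2^{-t}$ in operator norm of one that prepares $|v\rangle$ exactly.*

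*Proof.* The exact circuit applies one multiplexed $R_y$ for each height $h=\log_2b,\dots,1$ of the angle tree, followed by the leaf phases. Store each of the $b/2^h$ angles at height $h$ with $t+h$ bits, and each phase with $t$ bits. This takes at most $2bt+2b$ bits. The error is at most $\sum_{h\ge1}\frac\pi2 2^{-t-h}+\pi2^{-t}=\frac{3\pi}22^{-t}$. Unary iteration [12] selects all nodes and leaves with $\mathcal O(b)$ Toffoli gates, and each stored bit controls one rotation. ∎

The second subroutine, used in this form in [5], prepares $|u_\nu\rangle=\nu^{-1/2}\sum_{y<\nu}|y\rangle$.

**Lemma 4 (Uniform states).** *Every integer $1\le\nu\le2^q$ has a description of $\mathcal O(q+t)$ bits from which a fixed circuit of $\mathcal O(q+t)$ gates prepares $|u_\nu\rangle$. The circuit is within $\frac{3\pi}22^{-t}$ in operator norm of one that prepares $|u_\nu\rangle$ exactly and cleanly.*

*Proof.* Let $\ell=\lceil\log_2\nu\rceil$ and $\sin(\omega/2)=\frac12\sqrt{2^\ell/\nu}$. Store $\nu$, a mask of the $\ell$ lowest positions, and $\omega$ to $t$ bits. Let $V$ apply Hadamard gates to the masked qubits and $R_y(\omega)$ to a flag. The component of $V|0\rangle$ with $y<\nu$ and flag $1$ is $\frac12|u_\nu\rangle|1\rangle$. One round of amplitude amplification [18] therefore gives $|u_\nu\rangle|1\rangle$ exactly, and an $X$ gate resets the flag. The angle $\omega$ is used three times. ∎

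### C. Bucket Brigade QRAM

**Definition 5 (BBQRAM query).** For a memory whose cell $a$ holds the classical string $f(a)\in\{0,1\}^w$, a query is the map $|a\rangle|y\rangle\mapsto|a\rangle|y\oplus f(a)\rangle$.

With pipelined routing, a query to $C$ cells takes time $\mathcal O(\log C)$ [19]. Following [1], we charge the width $w$ to the data register and the memory size. Charging a further $\mathcal O(w)$ time per query would not affect Theorem 1.

## IV. Eliminating the Tree Traversal via Tile Allocation

In this section we prepare a unit vector $\phi\in\mathbb C^K$, assuming that a combinatorial object called an allocation is given. The first query reads one cell for each *tile* of $[0,Q)$, instead of one cell for each integer. Every tile must belong wholly to one group of entries. If a cell held data about two groups, each branch would carry data that the second query could not erase.

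### A. Classical Precomputation of Groups and Weights

Let $b$ be a power of two with $16\le b\le K$, and put $G=K/b$. Split the $K$ indices into $16G$ *blocks* of $b/16$ consecutive indices. A *grouping* partitions the blocks into $G$ groups of sixteen. Write

$$|\phi\rangle=\sum_{g=0}^{G-1}\sqrt{P_g}\,|\phi_g\rangle ,$$

where $\phi_g$ is a unit vector supported on group $g$.

Let $Q=2^q\ge4^tG$. Define $F_{-1}=0$, $F_g=\lfloor Q(P_0+\dots+P_g)\rfloor$, and the integer *weights* $\nu_g=F_g-F_{g-1}$. Then $\sum_g\nu_g=Q$ and $|\nu_g-QP_g|<1$. Since $(\sqrt x-\sqrt y)^2\le|x-y|$ and the $\phi_g$ are orthonormal,

$$
\Big\|\,|\phi\rangle-\sum_g\sqrt{\nu_g/Q}\,|\phi_g\rangle\Big\|\le\sqrt{G/Q}\le2^{-t}.
\tag{2}
$$

**Definition 6 (Ruler).** A *ruler* is a sequence of integers $0=e(0)\le e(1)\le\dots\le e(C)=Q$ that does not depend on the data. *Tile* $a$ is the possibly empty interval $[e(a),e(a+1))$, and $\mathrm{loc}(x)$ is the index of the tile containing $x$. The ruler has *cost* $\gamma\ge q$ if $e$ and $\mathrm{loc}$ can be computed reversibly with $\gamma$ gates and $\mathcal O(q)$ ancillas.

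**Definition 7 (Allocation).** An *allocation with $r$ ranges* assigns every tile to one group so that the following holds for each $g$. The tiles of $g$ have total length exactly $\nu_g$, and their indices form at most $r$ ranges of consecutive integers. We write $S_g\subseteq[0,Q)$ for the union of these tiles.

### B. Memory Layout

The *record* $\rho_g$ of group $g$ has four fields:

1. its $r$ ranges in increasing order, padded at the front with empty ranges $[0,0)$;
2. the indices $\beta_0,\dots,\beta_{15}$ of its blocks;
3. the description of $\nu_g$ from Lemma 4 (arbitrary if $\nu_g=0$);
4. the description from Lemma 3 of $\phi_g$, viewed as a vector in $\mathbb C^b$.

Its width is

$$
w=\mathcal O(r\log C+q+k+bt).
\tag{3}
$$

The BBQRAM holds two tables, selected by the leading address bit. Cell $a$ of the first table stores the record of the group that owns tile $a$. Cell $\beta$ of the second stores the record of the group that contains block $\beta$. There are $\mathcal O(C+G)$ cells in total.

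### C. Two-Query Algorithm

The procedure uses a $q$-qubit register $\mathrm x$, a $w$-qubit register $\mathrm d$, and a $k$-qubit output register $\mathrm o$.

> **Algorithm 1: Preparation from an allocation**
>
> 1. Apply a Hadamard gate to each qubit of $\mathrm x$.
> 2. Compute $\mathrm{loc}(x)$, **query** the first table into $\mathrm d$, and uncompute $\mathrm{loc}(x)$.
> 3. Using field 1, replace $x$ by its rank in $S_g$.
> 4. Using field 3, apply to $\mathrm x$ the inverse of the circuit of Lemma 4.
> 5. Using fields 2 and 4, prepare $|\phi_g\rangle$ on $\mathrm o$.
> 6. **Query** the second table into $\mathrm d$, at the block index of $\mathrm o$.

**Lemma 8 (Ranking in place).** *Controlled on $\rho_g$, a circuit with $\mathcal O(r\gamma)$ gates and $\mathcal O(q)$ clean ancillas maps $S_g$ bijectively onto $[0,\nu_g)$.*

*Proof.* Write $S_g=I_1\cup\dots\cup I_r$ with $I_j=[\alpha_j,\alpha'_j)$, where $\alpha'_0=0$ and $\alpha'_{j-1}\le\alpha_j\le\alpha'_j$. For $j=r,\dots,1$, compute $\alpha_j$ and $\alpha'_{j-1}$ from the record using $e$, perform the following operations with a flag initially $0$, and uncompute the two endpoints.

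- Flip the flag if $x\ge\alpha_j$.
- If the flag is set, subtract $\alpha_j-\alpha'_{j-1}$ from $x$.
- Flip the flag if $x\ge\alpha'_{j-1}$.

We claim that before round $j$ the image of $S_g$ is

$$I_1\cup\dots\cup I_{j-1}\cup\big[\alpha_j,\ \alpha_j+|I_j|+\dots+|I_r|\big).$$

This holds for $j=r$. In round $j$, the points of $I_1,\dots,I_{j-1}$ lie below $\alpha'_{j-1}$, so they neither move nor flip the flag. The last interval is shifted to start at $\alpha'_{j-1}$, and its points flip the flag twice. The claim follows for $j-1$, and after round $1$ the image is $[0,\nu_g)$. ∎

**Theorem 9 (Preparation from an allocation).** *Given a ruler of cost $\gamma$ and an allocation with $r$ ranges, Algorithm 1 cleanly prepares $\phi$ to error $\eta$. It makes two queries and uses $\mathcal O(w)$ qubits and $\mathcal O(r\gamma+w)$ gates. Its circuit does not depend on $\phi$.*

*Proof.* Suppose first that all angles are exact. The sets $S_g$ partition $[0,Q)$, so Steps 1–4 produce in turn

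$$
\frac1{\sqrt Q}\sum_g\sum_{x\in S_g}|x\rangle|\rho_g\rangle
\ \longmapsto\
\sum_g\sqrt{\frac{\nu_g}Q}\,|u_{\nu_g}\rangle|\rho_g\rangle
\ \longmapsto\
\sum_g\sqrt{\frac{\nu_g}Q}\,|0\rangle|\rho_g\rangle .
$$

In Step 5, Lemma 3 prepares $\phi_g$ on a local index $(j,i)$. Here $j<16$ is held in four ancillas, and the position $i$ within the block is held in the low qubits of $\mathrm o$. Controlled on $j$, we XOR $\beta_j$ into the high qubits of $\mathrm o$. We then erase $j$ by comparing those qubits with the sixteen distinct values $\beta_0,\dots,\beta_{15}$. These two operations take $\mathcal O(k)$ gates and leave

$$\sum_g\sqrt{\nu_g/Q}\,|\rho_g\rangle_{\mathrm d}\,|\phi_g\rangle_{\mathrm o}.$$

Every index in the support of $\phi_g$ lies in a block whose cell stores $\rho_g$. Step 6 therefore resets $\mathrm d$, and the output is the approximation in (2).

With rounded angles, only Steps 4 and 5 change. Each is block diagonal in $\mathrm d$, and on every valid record it changes by at most $\frac{3\pi}22^{-t}$. The total error is thus at most $(1+3\pi)2^{-t}<\eta$. The resource counts follow from Lemmas 3, 4 and 8. ∎

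## V. Reducing the Memory to Optimal Size

It remains to find a ruler with few tiles that admits an allocation for every input. We first ensure that no group is very light. We then give a ruler that serves all weights above a threshold.

### A. Flattening the Input

For a seed $s=(s_1,\dots,s_{2k-3})\in\{0,1\}^{2k-3}$, define

$$
p_s(x)=\sum_{0\le i<j<k}s_{i+j}\,x_ix_j\pmod 2,\qquad D_s|x\rangle=(-1)^{p_s(x)}|x\rangle .
$$

The operator $D_s$ consists of $\mathcal O(k^2)$ controlled-$Z$ gates. Gates with the same value of $i+j$ act on disjoint pairs, so its depth is at most $2k-3$. Put $\phi=H^{\otimes k}D_s\psi$, and call $s$ *good* for $\psi$ if $\sum_z|\phi_z|^4\le4/K$.

**Lemma 10 (No light groups).** *For every unit vector $\psi$, at least a quarter of the seeds are good. For a good seed and any admissible $b$, there is a grouping of $\phi$ with $P_g\ge1/(32G)$ for all $g$.*

*Proof.* Expanding and summing over $z$ gives

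$$
\sum_z|\phi_z|^4=\frac1K\sum_{x^1\oplus x^2\oplus x^3\oplus x^4=0}
\psi_{x^1}\psi_{x^2}\overline{\psi_{x^3}\psi_{x^4}}\,(-1)^{p_s(x^1)+\dots+p_s(x^4)} .
$$

A quadruple in this sum consists either of two equal pairs or of four distinct points. Each of the three pairings contributes at most $1/K$ in absolute value.

Four distinct points form an affine plane with independent directions $v,v'$. Replacing $v'$ by $v\oplus v'$ if necessary, we may assume that their lowest nonzero positions $i_0$ and $j_0$ differ. Modulo $2$, the sum of $p_s$ over the plane is $\sum_{i\ne j}s_{i+j}v_iv'_j$. In this linear form, $s_{i_0+j_0}$ has coefficient $1$, since only the pair $(i_0,j_0)$ contributes to it. The sign therefore averages to zero over $s$. Hence $\mathbb E_s\sum_z|\phi_z|^4\le3/K$, and Markov's inequality gives the first claim.

Now fix a good seed, and let $\mu_\beta$ be the squared norm of block $\beta$. By Cauchy–Schwarz,

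$$\sum_\beta\mu_\beta^2\le\frac b{16}\cdot\frac4K=\frac1{4G}.$$

Call a block *heavy* if $\mu_\beta\ge1/(32G)$. The other blocks number at most $16G$, so they carry mass at most $1/2$. If there are $h$ heavy blocks, Cauchy–Schwarz gives $1/4\le h/(4G)$, so $h\ge G$. Put one heavy block in each group and distribute the remaining blocks arbitrarily. ∎

### B. The Pre-Cut Ruler

Imagine the groups laid end to end on a line divided into equal segments. Each boundary $F_g$ falls inside a segment, and the offsets at which it can fall are far too many to provide for in advance. We instead provide segments that are already cut at offsets having a single nonzero digit in a large base. A few such cuts add up to any required offset.

**Definition 11 (Pre-cut ruler).** Let $L$ and $U\ge8LG$ be powers of two, and put

$$R=4G,\qquad u=R^L,\qquad Q=Uu .$$

Divide $[0,Q)$ into $U$ *segments* of length $u$. Write the index of a segment as $(fL+i)R+d$, with $0\le i<L$ and $0\le d<R$. This segment is cut into a *left tile* of length $dR^i$ and a *right tile* of length $u-dR^i$. For $f\in\{0,1\}$, the $R$ segments with given $(f,i)$ form the *pool* $(f,i)$.

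The ruler has $C=2U$ tiles, and its $2L$ pools make up the first $8LG$ segments.

**Lemma 12 (Exact allocation).** *If the integers $\nu_g\ge10Lu$ sum to $Q$, then the pre-cut ruler has an allocation with $10L+1$ ranges. It can be found with $\mathcal O(U)$ integer operations in expectation.*

*Proof.* We first choose for each group $g$ one segment from each pool. No segment will be chosen twice, and the total length $\lambda_g$ of the left tiles chosen for $g$ will satisfy

$$
\lambda_g\equiv F_g\pmod u .
\tag{4}
$$

Process the groups in order, and for each group process $i=0,\dots,L-1$. Let $\Delta$ be $F_g$ minus the left lengths chosen for $g$ so far. Inductively, $R^i$ divides $\Delta$. We seek an unused segment $d$ in pool $(0,i)$ and an unused segment $d'$ in pool $(1,i)$ such that

$$d+d'\equiv\Delta/R^i\pmod R .$$

This congruence matches the $R$ values of $d$ bijectively with those of $d'$. Each pool has at most $G-1$ used segments, so fewer than $2G=R/2$ of the matched pairs are excluded. A uniformly random $d$ thus works with probability above $1/2$. After this choice, $R^{i+1}$ divides the new $\Delta$. After $L$ rounds, (4) holds. Note also that $0\le\lambda_g<2Lu$.

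Exactly $6LG$ pool segments remain unused. Reading $g-1$ modulo $G$, we give group $g$:

- the $2L$ left tiles of its own segments, of total length $\lambda_g$;
- the $2L$ right tiles of the segments of group $g-1$, of total length $2Lu-\lambda_{g-1}$;
- $6L$ whole unused pool segments, of total length $6Lu$;
- a run of $m_g$ consecutive segments outside the pools, where

$$m_g=\frac{\nu_g-8Lu-\lambda_g+\lambda_{g-1}}u .$$

By (4), $\lambda_g-\lambda_{g-1}\equiv\nu_g\pmod u$. For $g=0$ this uses $F_{G-1}=Q\equiv0\pmod u$. Hence $m_g$ is an integer. It is nonnegative because $\nu_g\ge10Lu$ and $\lambda_g<2Lu$. The $\lambda$ terms cancel in the sum over $g$, so $\sum_gm_g=U-8LG$, which is the number of segments outside the pools.

Every tile is therefore assigned exactly once. Group $g$ receives total length $\nu_g$ in at most $2L+2L+6L+1$ ranges. One scan of the tiles lists these ranges in order. ∎

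### C. State Preparation with Two Queries

**Theorem 13 (Two-query state preparation).** *There are circuits $E_s$, indexed by $s\in\{0,1\}^{2k-3}$ and otherwise depending only on $K$ and $\eta$, with the following property. For every nonzero $A\in\mathbb C^{M\times N}$ and every seed $s$ that is good for $|A\rangle$, there is a memory content with which $E_s$ cleanly prepares $|A\rangle$ to error $\eta$. The resources are:*

- *exactly two queries, and query time $\mathcal O(k)$;*
- *$\mathcal O(Kt(1+t/k))$ bits of memory, in cells of $\mathcal O(k+t)$ bits;*
- *$\mathcal O(k+t)$ QPU qubits, and $\mathcal O(k^2+t^2/k)$ gates in depth $\mathcal O(k+t^2/k)$.*

*A good seed and the memory content can be found with $\mathcal O(K\log K)$ real-arithmetic operations plus time linear in the memory size, both in expectation.*

*Proof.* *Parameters.* Let $L$ be the least power of two with $L\ge\max\{1,4t/k\}$, and let $b$ be the least power of two with $b\ge\max\{16,Lk/t\}$. Then

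$$
L\le\max\{1,8t/k\},\qquad Lk\le bt=\mathcal O(k+t),\qquad b\le\max\{16,2k\}.
\tag{5}
$$

Since $k\ge4$, we have $b\le K$ and $b\le4\sqrt K$. Therefore $R=4K/b\ge\sqrt K$ and

$$u=R^L\ge2^{Lk/2}\ge4^t .$$

Take the pre-cut ruler with $U=512LG$. Then $Q\ge4^tG$, as Section IV requires. Since $t\le K$, we have $\log C=\mathcal O(k)$ and $q=\Theta(Lk)$.

*Correctness.* Group $\phi=H^{\otimes k}D_s\psi$ as in Lemma 10. Its weights satisfy

$$\nu_g>\frac Q{32G}-1=16Lu-1\ge10Lu .$$

Lemma 12 gives an allocation with $r=10L+1$ ranges. By Theorem 9, Algorithm 1 cleanly prepares $\phi$ to error $\eta$. The circuit $E_s$ runs Algorithm 1 and then applies $D_sH^{\otimes k}$ to $\mathrm o$, which maps $\phi$ to $\psi$ exactly.

*Resources.* The numbers $R$, $L$ and $u$ are powers of two, so $i$ and $d$ are bit fields of the segment index. The offset $dR^i$ is formed by copying $d$ into the $i$-th base-$R$ digit, which takes $\mathcal O(Lk)$ gates. This yields $e$, and one comparison yields $\mathrm{loc}$. Hence $\gamma=\mathcal O(Lk)$.

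By (3) and (5), $w=\mathcal O(bt)=\mathcal O(k+t)$. There are $\mathcal O(LG)$ cells, so each query takes time $\mathcal O(k)$, and the memory has

$$\mathcal O(LG\cdot bt)=\mathcal O(LKt)=\mathcal O\big(Kt(1+t/k)\big)$$

bits. Algorithm 1 uses $\mathcal O(L^2k+w)=\mathcal O(k+t^2/k)$ gates. The final transform adds $\mathcal O(k^2)$ gates in depth $\mathcal O(k)$.

*Preprocessing.* Tabulating $p_s$, one input bit at a time, and applying the fast Walsh–Hadamard transform take $\mathcal O(Kk)$ operations. At most four random seeds are tested in expectation. The grouping and all angles take $\mathcal O(K)$ operations. The allocation takes $\mathcal O(LG)$ expected operations on $\mathcal O(w)$-bit integers, which is linear in the memory size. ∎

For $\eta\ge K^{-c}$ we have $t=\mathcal O(k)$. The memory is then $\mathcal O(Kt)$ bits and the depth is $\mathcal O(k)$, as stated in Theorem 1.

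The seed can also be read from memory. Append it to every record, copy it to a separate register after Step 2, and control the gates of $D_s$ on that register. The circuit is then the same for all $A$, and the extra register ends in the known basis state $|s\rangle$, unentangled with the output.

### D. Two Variants

A third query allows a cell to hold data about two groups. This gives optimal memory at every precision.

**Corollary 14 (Three queries).** *With the seeds of Theorem 13, three queries suffice to cleanly prepare $|A\rangle$ to error $\eta$, using $\mathcal O(Kt)$ bits of memory and $\mathcal O(k+t)$ QPU qubits.*

*Proof.* Keep $b$ and the grouping of Theorem 13. Set $Q=64G\cdot4^t$ and $S_g=[F_{g-1},F_g)$, and store these two endpoints as field 1. Divide $[0,Q)$ into $64G$ equal tiles of length $4^t$. Since $\nu_g>2\cdot4^t-1$, each tile meets at most two of the sets $S_g$. Its cell stores their records.

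Replace Step 2 by three operations: query this cell into a buffer, XOR into $\mathrm d$ the record whose interval contains $x$, and query again to clear the buffer. The state is now the one that follows Step 2 in Theorem 9, and the rest of the proof is unchanged. The memory has $\mathcal O(G)$ cells of $\mathcal O(bt)$ bits. ∎

The seed was needed only to exclude light groups. A ruler with tiles at every scale makes it unnecessary.

**Theorem 15 (No seed).** *There is one circuit, depending only on $K$ and $\eta$, that cleanly prepares every $|A\rangle$ to error $\eta$ with two queries. It uses $\mathcal O(Kt^2)$ bits of memory, $\mathcal O(kt)$ QPU qubits, and $\mathcal O(t(k+t)^2)$ gates.*

*Proof.* Take $\phi=\psi$, let $b$ be the least power of two with $b\ge\max\{16,k\}$, and use any grouping. Put $J=2t$ and $Q=G2^J$. The ruler has $G$ unit tiles on $[0,G)$ and, for each $0\le j<J$, it has $G$ tiles of length $2^j$ on $[G2^j,G2^{j+1})$. Thus $C=G(J+1)$. For $0\le j\le J$, every multiple of $2^j$ in $[0,\min\{Q,G2^{j+1}\}]$ is a tile endpoint. The maps $e$ and $\mathrm{loc}$ convert between floating-point and binary notation, so $\gamma=\mathcal O(q^2)$.

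For $0\le j\le J$, let $T_j=\sum_g(\nu_g\bmod2^j)$. Then $T_0=0$, $T_j<G2^j$, and $T_j\equiv Q\equiv0\pmod{2^j}$. For $j<J$, divide $[T_j,T_{j+1})$ into intervals of length $2^j$, one for each group whose weight has bit $j$ equal to $1$. Their endpoints are multiples of $2^j$ below $G2^{j+1}$, so each interval is a range of tiles. Finally, divide $[T_J,Q)$ into intervals of lengths $2^J\lfloor\nu_g/2^J\rfloor$, which are also ranges of tiles.

This is an allocation with $r=J+1$ ranges. By (3), $w=\mathcal O(kt)$, and the memory has $\mathcal O(Gt\cdot kt)=\mathcal O(Kt^2)$ bits. Theorem 9 completes the proof. ∎

## VI. Lower Bounds

Both bounds allow the circuit to be chosen, depending on $A$, from a fixed family of $2^\sigma$ circuits. They therefore cover the seed of Theorem 13, for which $\sigma=2k-3$. The circuits may have any size and any number of work qubits.

**Theorem 16 (One query is not enough).** *Suppose $\sigma+4\le(K-1)/150$, and fix $2^\sigma$ circuits that each make one query to a classical memory of any size. There is a unit vector $\psi\in\mathbb C^K$ such that, for every circuit in the family and every memory content, the output has overlap at most $4/5$ in absolute value with $|\psi\rangle|0\cdots0\rangle$. In particular, the error exceeds $1/2$.*

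*Proof.* Conjugated by Hadamard gates on the data register, a query becomes a diagonal matrix $Z$ with entries $\pm1$. The output of a given circuit therefore has the form $VZ\sum_x\alpha_x|x\rangle$, where the unitary $V$ and the amplitudes $\alpha_x\ge0$ do not depend on the memory.

Let $v_x=(I\otimes\langle0\cdots0|)V|x\rangle\in\mathbb C^K$. Then $\sum_xv_xv_x^\dagger=I$, and the overlap equals $c=\sum_x\pm\alpha_x\langle\psi,v_x\rangle$. Define

$$\Lambda(\psi)=\sum_x\alpha_x\,|\mathrm{Re}\langle\psi,v_x\rangle| .$$

This is a seminorm on $\mathbb R^{2K}$. By Cauchy–Schwarz, $\Lambda(\psi)\le\|\psi\|$, so $\Lambda$ is $1$-Lipschitz. For $\psi$ uniform on the unit sphere,

$$
\mathbb E\,\Lambda\le\Big(\sum_x\mathbb E\,(\mathrm{Re}\langle\psi,v_x\rangle)^2\Big)^{1/2}
=\Big(\sum_x\frac{\|v_x\|^2}{2K}\Big)^{1/2}=\frac1{\sqrt2}.
$$

A $1$-Lipschitz function on the unit sphere of $\mathbb R^n$ exceeds its mean by $\delta$ with probability at most $e^{-(n-2)\delta^2/2}$ [20, Ch. 2]. Apply this with $n=2K$ and $\delta=0.07$ to $\Lambda(\zeta\psi)$, for every circuit and every sixteenth root of unity $\zeta$. The total failure probability is at most $2^{\sigma+4}e^{-0.0049(K-1)}<1$. Hence some $\psi$ satisfies $\Lambda(\zeta\psi)\le1/\sqrt2+0.07$ in all these cases.

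Whatever the signs, some $\zeta$ satisfies $|c|\cos(\pi/16)\le\Lambda(\zeta\psi)$. This gives $|c|\le4/5$, so the distance to the target is at least $\sqrt{2/5}>1/2$. ∎

For $\sigma=2k-3$, the hypothesis holds whenever $k\ge12$. The theorem is consistent with the one-query algorithm of [9], which leaves garbage. The second bound is the standard volume argument.

**Proposition 17 (Memory).** *Suppose that a family of $2^\sigma$ circuits, with a memory of $m$ bits and any number of queries, cleanly prepares every $|A\rangle$ to error $\eta$. Then $m+\sigma\ge2(K-1)\log_2(1/\eta)$.*

*Proof.* There are at most $2^{m+\sigma}$ outputs. Suppose an output is within $\eta$ of $|\psi\rangle|0\cdots0\rangle$, and let $\chi\in\mathbb C^K$ be its normalized component with all work qubits zero. Then $|\langle\psi,\chi\rangle|^2\ge1-\eta^2$. For fixed $\chi$, the vectors $\psi$ satisfying this inequality have measure $\eta^{2(K-1)}$ on the unit sphere. These sets must cover the sphere, so $2^{m+\sigma}\eta^{2(K-1)}\ge1$. ∎

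## VII. Conclusion and Future Work

We reduced the $2\log_2K+2$ queries of [1] to two, which is the minimum for clean preparation. For $\eta\ge K^{-\mathcal O(1)}$, the memory is at the same time optimal up to a constant factor. Relative to the two-query method of [5], the dependence of the table size on the error improves from polynomial to logarithmic.

The gain has two costs. First, the QPU compares and subtracts integers, whereas [1] needs no arithmetic. Multiplication, division, square roots and arcsines remain absent. Second, our constants are large: the first table has $1024LG$ cells, and we have not tried to optimize this number. Like [1], the result assumes a hardware BBQRAM, whose feasibility is a separate question [21].

Three problems remain open. We do not know whether two queries can achieve $\mathcal O(Kt)$ bits when $t\gg k$, where Theorem 13 is a factor $t/k$ above the lower bound. We also do not know whether a single efficient circuit, with no seed, can attain both optima. Finally, changing one entry of $A$ alters every entry of the flattened vector, so a layout with fast updates would need a different treatment of light groups.

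## VIII. Numerical Example

We illustrate the allocation by hand on the matrix used in [1],

$$
A=\begin{bmatrix}2+i&-1+2i&3&-i\\1-i&2i&-2+i&1+i\end{bmatrix}.
$$

At this size we omit the flattening and the blocks, and take the two rows as groups. Then $G=2$, $P_0=20/33$ and $P_1=13/33$.

*a) Classical preprocessing.* Choose $L=1$ and $U=32$, so that $R=u=8$ and $Q=256$. The weights are $\nu_0=155$ and $\nu_1=101$, both above $10Lu=80$. Segment $j$ is cut at offset $j\bmod8$, and the two pools are segments $0$–$7$ and $8$–$15$.

*b) Construction of the allocation.* Since $F_0=155\equiv3\pmod8$, group $0$ may take segments $1$ and $10$, giving $\lambda_0=1+2=3$. Since $F_1=256\equiv0\pmod8$, group $1$ may take segments $3$ and $13$, giving $\lambda_1=3+5=8$. The runs have lengths

$$m_0=\frac{155-64-3+8}8=12,\qquad m_1=\frac{101-64-8+3}8=4 .$$

Give the unused segments of the first pool to group $0$, and those of the second pool to group $1$. Then

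$$
\begin{aligned}
S_0&=[0,9)\cup[16,24)\cup[27,64)\cup[80,82)\cup[109,112)\cup[128,224),\\
S_1&=[9,16)\cup[24,27)\cup[64,80)\cup[82,109)\cup[112,128)\cup[224,256).
\end{aligned}
$$

These sets have sizes $155$ and $101$, as required.

*c) First query.* Consider the branch $x=81$. It lies in the left tile of segment $10$, so it reads cell $20$ and receives $\rho_0$. Step 3 replaces it by its rank $9+8+37+1=55$. After Step 4, all branches have merged into

$$\sqrt{155/256}\,|\rho_0\rangle+\sqrt{101/256}\,|\rho_1\rangle .$$

*d) Second query.* Step 5 prepares the normalized row described by each record, and Step 6 erases the record. Up to the rounding of angles, the output is

$$
\sqrt{\tfrac{155}{256}}\,|0\rangle\,\frac{(2+i)|0\rangle+(-1+2i)|1\rangle+3|2\rangle-i|3\rangle}{\sqrt{20}}
+\sqrt{\tfrac{101}{256}}\,|1\rangle\,\frac{(1-i)|0\rangle+2i|1\rangle+(-2+i)|2\rangle+(1+i)|3\rangle}{\sqrt{13}} .
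$$

Its distance from $|A\rangle$ is about $6\times10^{-4}$. The procedure makes two queries, where [1] makes eight.
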